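# Initial-value problem for coupled Boussinesq equations on the line and Ostrovsky equations in characteristic slow variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct and justify weakly nonlinear solutions of coupled regularised Boussinesq equations on the infinite line, for times of order $\epsilon^{-1}$. When the characteristic speeds are close, we use $\epsilon(t\pm x)$ as slow variables in place of $\epsilon t$. The resulting formula is built from $\epsilon$-independent profiles and has uniform error $O(\epsilon^2)$ for all Schwartz data, with no condition on the mass or on the integral of the initial velocity. For the Boussinesq–Klein–Gordon equation it extends to every order. When the initial velocity has zero integral, the two leading Ostrovsky waves already have error $O(\epsilon)$, whereas with the usual slow time the error is in general at least of order $\epsilon^{1/2}$. For such data we also obtain approximations of any order for arbitrary speeds, uniformly across the transition between coupled and uncoupled Ostrovsky equations.

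## 1. Introduction

The Ostrovsky equation
$$(u_t+\nu uu_x+\mu u_{xxx})_x=\lambda u$$
governs long waves with dispersion at both ends of the spectrum [1]. Its regular localised solutions have zero mass, although the models from which it is derived impose no such condition. One of these models is the system
$$\begin{aligned}f_{tt}-f_{xx}&=\epsilon\left[\tfrac12(f^2)_{xx}+f_{ttxx}-\delta(f-g)\right],\\ g_{tt}-c^2g_{xx}&=\epsilon\left[\tfrac\alpha2(g^2)_{xx}+\beta g_{ttxx}+\gamma(f-g)\right]\end{aligned}\tag{1}$$
for strain waves in a bonded bilayer [2].

Khusnutdinova and Moore [3] reduced (1) on the line to coupled Ostrovsky equations when $c-1=O(\epsilon)$, and to uncoupled ones when $c-1=O(1)$. They gave a formal solution with remainder $O(\epsilon^2)$, assuming that the initial velocities have zero integral. Nonzero mass was to be removed by adding a small, long pedestal.

Later work on this problem has concentrated on periodic domains, where the mean can be separated from the other modes. For the scalar equation, Khusnutdinova, Moore and Pelinovsky [4] proved error estimates and showed that the first correction must satisfy a linearised Ostrovsky equation. Formal periodic expansions with nonzero mean, including both regimes of (1), are developed in [5–8].

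On the line, Wayne and Wright [9] justified the first correction when there is no coupling term. Melinand [10] justified the leading Ostrovsky approximation for rotating water waves, with error $O(\epsilon^{1/2})$, for data with square-integrable antiderivatives. Related low-frequency difficulties for short pulses are handled by restrictions on the data in [11] and by cut-offs in [12]. The radiation of mass is discussed formally in [13, 14]. We know of no earlier construction that attains the accuracy proposed in [3] on the line for general localised data.

We treat the $N$-component problem
$$\mathcal LU:=(I-\epsilon B\partial_x^2)U_{tt}-C^2U_{xx}+\epsilon KU=\epsilon\,\partial_x^2Q(U,U),\tag{2}$$
$$U|_{t=0}=F,\qquad U_t|_{t=0}=V.\tag{3}$$
Here $B=\operatorname{diag}(\beta_j)$ and $C=\operatorname{diag}(c_j)$ are positive, $K$ is symmetric and nonnegative, and $Q(U,U')_j=\frac12\alpha_jU_jU'_j$. The data are Schwartz functions independent of $\epsilon$. System (1) corresponds to
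$$U=\bigl(f,\sqrt{\delta/\gamma}\,g\bigr),\qquad K=\begin{pmatrix}\delta&-\sqrt{\delta\gamma}\\-\sqrt{\delta\gamma}&\gamma\end{pmatrix}.$$
The case $N=1$, $K>0$ is the Boussinesq–Klein–Gordon equation.

Section 2 explains the choice of variables. Section 3 constructs the solutions and states the results, and Section 4 proves them. We write $\langle a\rangle=(1+a^2)^{1/2}$, and constants implied by $\lesssim$ do not depend on $\epsilon$. The orthogonal projector onto $\ker K$ is $P$, and $K^+$ is the pseudoinverse of $K$.

## 2. Dispersion curve and the slow variable

For the equation $U_{tt}-U_{xx}+\epsilon\delta U=0$ and fixed $k>0$,
$$\omega=\sqrt{k^2+\epsilon\delta}=k+\frac{\epsilon\delta}{2k}-\frac{\epsilon^2\delta^2}{8k^3}+\cdots .$$
An Ostrovsky equation in the slow time $\epsilon t$ keeps two terms. By the time $t\sim\epsilon^{-1}$ it therefore misrepresents the wavenumbers $|k|\lesssim\epsilon^{1/3}$. On a fixed circle this band contains only the mean. On the line it carries a wake that fills the region between the two pulses.

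Now put
$$a=t-x,\qquad b=t+x,\qquad S=\epsilon a,\qquad T=\epsilon b,\qquad s=\epsilon ab.$$
If $4A_{aT}+\delta A=0$, then $A(a,T)$ solves the equation above exactly. The mode $\exp[-i(\lambda a+\delta T/4\lambda)]$ has $k=\lambda-\epsilon\delta/4\lambda$ and $\omega=\lambda+\epsilon\delta/4\lambda$, so the whole dispersion curve is recovered.

This linear fact is classical, and the same device underlies the bidirectional representation of [15]. In the nonlinear problem one must also control the interaction of the two tails, each of which reaches the opposite pulse.

## 3. Weakly nonlinear solution of the initial-value problem

### 3.1. Case I: close speeds

Let $C^2=I+\epsilon D$ with a fixed diagonal matrix $D$. Then (2) reads
$$4U_{ab}+\epsilon KU=\epsilon(\partial_a-\partial_b)^2\Phi(U),\qquad \Phi(U)=Q(U,U)+DU+B(\partial_a+\partial_b)^2U.\tag{4}$$
A tilde marks the left-propagating counterpart of an object, obtained by exchanging the roles of $a$ and $b$. Fix a smooth function $H$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

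**Near field.** The regular expansion $\sum_l\epsilon^lU_l(a,b)$ starts with d'Alembert's solution $U_0=\varphi(a)+\tilde\varphi(b)-m$, where
$$\varphi(a)=\tfrac12F(-a)+\tfrac12\int_{-a}^\infty V,\qquad \tilde\varphi(b)=\tfrac12F(b)+\tfrac12\int_{-\infty}^bV,\qquad m=\tfrac12\int_{\mathbb R}V.$$
Each later term solves a forced wave equation with zero data and is given by a quadrature. On $t\ge0$ it has a unique decomposition
$$U_l=H(a)H(b)\pi_l(a,b)+H(b)\sum_{j\le l}b^j\psi_{lj}(a)+H(a)\sum_{j\le l}a^j\tilde\psi_{lj}(b)+U_l^\circ .\tag{5}$$
Here $\pi_l$ is a polynomial of degree at most $l$ in each variable, $\psi_{lj}$ and $\tilde\psi_{lj}$ are Schwartz functions, and $U_l^\circ$ decays rapidly on the half-plane with all its derivatives.

To verify (5), note that it holds for d'Alembert solutions with Schwartz data, and that this form is preserved by products and derivatives. To invert $\partial_a\partial_b$, integrate the separated terms from $-\infty$ in both variables, and the rapidly decaying term from $+\infty$. This raises the degrees by at most one. The result has Schwartz Cauchy data, which a d'Alembert solution removes. Induction on $l$ gives (5).

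**Far field.** Substituting $U=\sum_q\epsilon^qA_q(a,T)$ into (4) gives
$$4A_{aT}+KA=(\partial_a-\epsilon\partial_T)^2\left[Q(A,A)+DA+B(\partial_a+\epsilon\partial_T)^2A\right].\tag{6}$$
The first two orders are
$$4A_{0,aT}+KA_0=\partial_a^2\left[Q(A_0,A_0)+DA_0+BA_{0,aa}\right],\tag{7}$$
$$4A_{1,aT}+KA_1=\partial_a^2\left[2Q(A_0,A_1)+DA_1+BA_{1,aa}\right]-2\partial_a\partial_T\left[Q(A_0,A_0)+DA_0\right].\tag{8}$$
Equation (7) is the coupled Ostrovsky system of [3], where it is evaluated at $T=2\epsilon t$.

As $b\to+\infty$, the function $U_l$ becomes a polynomial $\sum_{j\le l}b^jA_{l-j}^{[j]}(a)$, up to a rapidly decaying error. Passing to this polynomial commutes with products and derivatives. Hence $\sum_{q,j}\epsilon^qT^jA_q^{[j]}(a)$ solves (6) as a formal series. We prescribe $A_q(a,0)=A_q^{[0]}(a)$. In particular,
$$A_0(a,0)=\varphi(a),\qquad A_1(a,0)=\lim_{b\to\infty}(U_1-b\,\partial_bU_1).$$
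These data may be step-like and linearly growing, respectively. Lemma 2 below provides the solutions for all $T\ge0$.

**Wake.** Assign the bidegree $(l-i,l-j)$ to the monomial $\epsilon^la^ib^j$. Then $\partial_a$ raises the first index by one, and $\partial_b$ raises the second. The monomials of bidegree $(p,q)$ are $e_{pq}s^k$, where
$$e_{pq}=\epsilon^qT^{p-q}\quad(p\ge q),\qquad e_{pq}=\epsilon^pS^{q-p}\quad(p\le q).$$
For $a,b\ge0$ we seek a series $W=\sum_{p,q\ge0}W_{pq}$ with $W_{pq}=e_{pq}h_{pq}(s)$. Let $\Phi_{pq}$ be the part of $\Phi(W)$ of bidegree $(p,q)$, taken to be zero if an index is negative. Then
$$(4\epsilon^{-1}\partial_a\partial_b+K)W_{pq}=\partial_a^2\Phi_{p-2,q}-2\partial_a\partial_b\Phi_{p-1,q-1}+\partial_b^2\Phi_{p,q-2}.\tag{9}$$
Writing the right-hand side as $e_{pq}r_{pq}(s)$, we obtain the forced Bessel equations
$$4sh_{pq}''+4(|p-q|+1)h_{pq}'+Kh_{pq}=r_{pq}.\tag{10}$$
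They are solved recursively. The value $h_{pq}(0)$ determines a unique smooth solution, through the Volterra equation $4h'(s)=\int_0^1\lambda^{|p-q|}(r-Kh)(\lambda s)\,d\lambda$. It also determines the Taylor series of that solution.

Fix the desired order $n$ and choose the initial values as follows.

- If $\min(p,q)<n$, let $h_{pq}(0)$ be the coefficient of $e_{pq}$ in $\sum_l\epsilon^l\pi_l$. This series solves (4) formally, so its part of bidegree $(p,q)$ is then the whole Taylor series of $W_{pq}$.
- If $p,q\ge n$ and $p+q\le4n$, let $h_{pq}(0)=0$.

For example, $W_{00}=J_0(\sqrt{Ks})\,m$.

**Theorem 1.** *Let $F,V$ be any Schwartz functions and let $T_0>0$. Take $n=2$, or any $n\ge2$ if $K$ is invertible. For sufficiently small $\epsilon$, the solution of (3), (4) exists on $0\le t\le T_0/\epsilon$, and*
$$\begin{aligned}U={}&\sum_{q<n}\epsilon^q\left[H(b)A_q(a,\epsilon b)+H(a)\tilde A_q(b,\epsilon a)+U_q^\circ(a,b)\right]\\&+H(a)H(b)\Biggl[\sum_{\substack{p,q\ge n\\p+q\le4n}}W_{pq}-\sum_{p,q<n}W_{pq}\Biggr]+O(\epsilon^n)\end{aligned}\tag{11}$$
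*uniformly for these times and $|x|\le(T_0+1)/\epsilon$. For larger $|x|$, $U=O(\epsilon^n)$.*

For the data considered in [3], the leading term is particularly simple. Put $y_+=\max(y,0)$.

**Corollary 1.** *If $\int V=0$, then in the same region*
$$U=A_0\bigl(t-x,\epsilon(t+x)_+\bigr)+\tilde A_0\bigl(t+x,\epsilon(t-x)_+\bigr)+O(\epsilon).\tag{12}$$
*If in addition $K\int F\ne0$, the conventional approximation satisfies*
$$\sup_{0\le t\le T_0/\epsilon}\left\|U-A_0(t-x,2\epsilon t)-\tilde A_0(t+x,2\epsilon t)\right\|_{L^\infty_x}\gtrsim\epsilon^{1/2}.\tag{13}$$

For system (1), the condition $K\int F\neq0$ says that $f$ and $g$ initially have different masses. In that case no correction of uniform size $O(\epsilon)$ can give the conventional approximation an $O(\epsilon^2)$ remainder.

### 3.2. Case II: arbitrary speeds

Now let the $c_j$ range over a compact subset of $(0,\infty)$, with any dependence on $\epsilon$, and assume $\int V=0$. There is no longer a common pair of characteristics. We therefore compute the wake with the linear propagator of (2), in the manner of a defect correction [16].

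There are $2N$ waves $\nu=(j,\pm)$, with speeds $v_\nu=\pm c_j$. Divide them into groups $\mu$ such that speeds within a group have the same sign, and speeds in different groups differ by at least a fixed $\Delta>0$. Division by direction is always allowed. For (1) with fixed $c\ne1$, one may also take four groups of one wave each.

For each group and a given forcing $G$, consider
$$2v_\nu\partial_x(\partial_t+v_\nu\partial_x)u_\nu+\epsilon\,\partial_x^2\left(\beta_jc_j^2\partial_x^2u_\nu+G_j\right)=\epsilon\sum_{\nu'=(j',\pm)\in\mu}K_{jj'}u_{\nu'}.\tag{14}$$
We regard a solution as $\mathbb R^N$-valued, with zeros in the missing components. Let $A_\mu$ solve (14) with $G=Q(A_\mu,A_\mu)$ and
$$u_\nu|_{t=0}=\tfrac12\Bigl(F_j-v_\nu^{-1}\int_{-\infty}^xV_j\Bigr).\tag{15}$$
Depending on the grouping, these are coupled or uncoupled Ostrovsky equations of the types found in [3].

Let $\mathcal G_\mu G$ be the solution of the linear system (14) with zero data, and $\mathcal GG$ the solution of $\mathcal LU=\epsilon G_{xx}$ with zero data. Let $U_{\rm lin}$ solve $\mathcal LU=0$ with data (3). All three are explicit Fourier integrals. Starting from $G^{(0)}=\sum_\mu Q(A_\mu,A_\mu)$, define
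$$\begin{gathered}U^{(n)}=U_{\rm lin}+\mathcal GG^{(n)},\qquad d^{(n)}=Q(U^{(n)},U^{(n)})-G^{(n)},\\ Y_\mu^{(n)}=\mathcal G_\mu\bigl[2Q(A_\mu,Y_\mu^{(n)})+d^{(n)}\bigr],\qquad G^{(n+1)}=G^{(n)}+d^{(n)}+2\sum_\mu Q(A_\mu,Y_\mu^{(n)}).\end{gathered}\tag{16}$$
Each step requires one linearised Ostrovsky problem per group, always with the same operator.

**Theorem 2.** *Let $F,V$ be Schwartz functions with $\int V=0$, and fix $T_0>0$ and $n\ge0$. For sufficiently small $\epsilon$, the solution of (2), (3) exists on $[0,T_0/\epsilon]$ and*
$$\sup_{0\le t\le T_0/\epsilon}\|U-U^{(n)}\|_{H^2}\lesssim\epsilon^{(n+1)/6},$$
*uniformly in the speeds.*

## 4. Error estimates

### 4.1. The wake

We say that $w=e_{pq}h(s)$ has *weight* $\sigma$ if $h$ is smooth on $[0,\infty)$ and
$$|h^{(i)}(s)|\lesssim\langle s\rangle^{\min(p,q)-\sigma-i/2}\qquad(i\ge0).$$
Such a term also has every smaller weight. We can always write $w=\epsilon^qT^{p-q}g(s)$ with $g=s^{(q-p)_+}h$. This shows that weights add under multiplication and that $\partial_a$ raises the weight by $1/2$. By symmetry, so does $\partial_b$.

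The function $\epsilon^{-q}w$ depends only on $(a,T)$. For $a\ge0$ and bounded $T\ge0$,
$$|\partial_a^i\partial_T^j(\epsilon^{-q}w)|\lesssim\langle a\rangle^{q+j-\min(\sigma,p)}.\tag{17}$$
For $i=j=0$ this follows from the forms $T^{p-q}h(aT)$ and $a^{q-p}h(aT)$, using $T\langle aT\rangle^{-1}\lesssim\langle a\rangle^{-1}$. The general case follows from $\partial_T=\epsilon^{-1}\partial_b$.

Fix an irrational number $\theta$ with $n/(4n+1)<\theta<1/4$.

**Lemma 1.** *The remaining values $h_{pq}(0)$, with $p,q\ge n$ and $p+q>4n$, can be chosen so that every $W_{pq}$ has weight $\theta(p+q)$. Moreover, $W_{00}-Pm$ has weight $\theta$. If $m=0$, then $W_{pq}$ also has weight $1/2$ for $p+q=1$ and weight $1$ for $p+q\ge2$.*

*Proof.* We use induction on $p+q$. Put $\sigma=\theta(p+q)$ and $d=|p-q|$. The right-hand side of (9) has weight $\sigma+1-2\theta\ge\sigma+1/2$.

Consider first an eigenspace of $K$ with eigenvalue $\lambda>0$. With $y=\sqrt s$ and $v=y^{d+1/2}h$, equation (10) becomes
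$$v_{yy}+\lambda v-(d^2-\tfrac14)y^{-2}v=O\bigl(y^{p+q-2\sigma-1/2}\bigr),\qquad y\ge1.$$
The potential is integrable and $2\sigma<p+q+1/2$. Gronwall's inequality gives $|v|+|v_y|\lesssim y^{p+q-2\sigma+1/2}$. Differentiating the equation gives the same bound for the higher derivatives. This is weight $\sigma$. For $p=q=0$ the argument also allows $\sigma=\theta$.

For the kernel of $K$, suppose $p\ge2$. We find $w=e_{pq}h$ of weight $\sigma$ such that $\partial_bw=\epsilon\,\partial_a\Phi_{p-2,q}$. The term $\partial_a\Phi_{p-2,q}=e_{p-1,q}r(s)$ has weight $\sigma$.

- If $p>q$, the equation is $sh'+dh=r$. Take $h=\int_0^1\lambda^{d-1}r(\lambda s)\,d\lambda$, which has the required bound because $\sigma<p$.
- If $p\le q$, the equation is $h'=r$. Integrate from $0$ if $\sigma<p$, and from $\infty$ if $\sigma>p$. Equality is excluded because $\theta$ is irrational.

In both cases the equation supplies the bounds for the derivatives. Set $w=0$ if $p<2$, and define $\tilde w$ symmetrically. The general smooth solution of the projected equation (9) is then
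$$PW_{pq}=\tfrac14P\left(w-2\epsilon\Phi_{p-1,q-1}+\tilde w\right)+e_{pq}\,\xi,\qquad \xi\in\ker K.\tag{18}$$
The last term has weight $\min(p,q)$. This is at least $\sigma$ if $p=q$, or if $p,q\ge n$ and $p+q\le4n$. For the other pairs with $p,q\ge n$, choose $\xi=0$.

It remains to treat $p\neq q$ with $\min(p,q)<n$. We may assume $P\ne0$, so that $n=2$, and by symmetry $p>q$ and $q\le1$. Apply $P$ to (6) and integrate the formal series from $a=-\infty$, modulo $\epsilon^2$. Then take polynomial parts as $a\to+\infty$. This gives
$$4\partial_bPW_{pq}=\epsilon P\left(\partial_a\Phi_{p-2,q}-2\partial_b\Phi_{p-1,q-1}\right)\qquad(q\le1)\tag{19}$$
as an identity of Taylor series. By (9), the difference of the two sides does not depend on $a$, so (19) holds exactly. Comparison with (18) gives $\xi=0$ when $p>q$.

If $m=0$, then $W_{00}=0$, and the same induction applies with $\sigma=1/2$ for $p+q=1$ and $\sigma=1$ for $p+q\ge2$. Indeed, every $\Phi_{pq}$ then has weight $1/2$, and $\xi$ can be nonzero only for $p,q\ge1$. ∎

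### 4.2. The Ostrovsky equations

**Lemma 2.** *For $q<n$, the hierarchy (6) has unique smooth solutions $A_q$ on $\mathbb R\times[0,\infty)$ with the following two properties. Their Taylor coefficients at $T=0$ are $A_q^{[j]}$. For every $\kappa$ and all sufficiently large $M$, the function*
$$Z_q=A_q-H(a)\sum_{p\le M-q}\epsilon^{-q}W_{pq}\tag{20}$$
*and its derivatives of order at most $\kappa$ are $O(\langle a\rangle^{-\kappa})$ on bounded intervals of $T$.*

*Proof.* Fix an interval $[0,T_1]$ and use induction on $q$. Call a function *flat* if it is smooth in $T$ with values in the Schwartz space and vanishes to infinite order at $T=0$.

*Step 1: reduction to a flat forcing.* By (17) and Lemma 1, any fixed derivative of $\epsilon^{-q}W_{pq}$ decays at a rate that tends to infinity with $p$. Borel summation therefore gives a smooth function $\hat A$ that vanishes for $a\le0$ and has the differentiable expansion $\sum_p\epsilon^{-q}W_{pq}$ as $a\to+\infty$. Its Taylor coefficients at $T=0$ differ from $A_q^{[j]}$ by Schwartz functions. A second Borel summation, in $T$, removes these differences.

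The residual $E_0$ of $\hat A$ in the $q$th equation is now flat. If $P\neq0$, the integrated formal equation and (19) show that $PE_0$ is the $a$-derivative of a flat function. Replace $\hat A$ by $\hat A-K^+E_0$. Every term containing $A_q$, except $KA_q$, is an $a$-derivative. Hence the whole new residual is the derivative of a flat function.

It remains to find a flat $Y=A_q-\hat A$ satisfying
$$4Y_{aT}+KY=\partial_a^2\left[\Gamma Y+\iota Q(Y,Y)+BY_{aa}\right]+E_a,\tag{21}$$
where $E$ is flat. For $q=0$ we have $\iota=1$ and $\Gamma=D+2Q(\hat A,\cdot)$. For $q\ge1$ we have $\iota=0$ and $\Gamma=D+2Q(A_0,\cdot)$. The matrix $\Gamma$ is diagonal. With $\Lambda=\langle a\rangle^{1/2}$, it satisfies
$$|\partial_T^j\partial_a^i\Gamma|\lesssim T^{-j}\Lambda^{\,j-\min(i,1)}.\tag{22}$$
To see this, differentiate the terms $T^ph_{p0}(aT)$ and use $|h_{p0}^{(i)}|\lesssim\langle s\rangle^{-i/2}$.

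*Step 2: existence.* The operators $K\partial_a^{-1}$ and $B\partial_a^3$ are skew-adjoint. The usual commutator estimates give
$$\frac d{dT}\|Y\|_{H^k}\lesssim(1+\iota\|Y_a\|_\infty)\|Y\|_{H^k}+\|E\|_{H^k},\tag{23}$$
and the factor $\|Y_a\|_\infty$ is absent for $k=0$. The standard energy method, with low and high frequencies truncated, yields a unique local solution with $Y(0)=0$ in every $H^k$. If $\iota=0$ it is global.

If $\iota=1$, an $H^2$ bound suffices for continuation. We obtain it from the KdV integrals, as in [17]. Split $Y_j=u+\ell$, where $\ell$ contains the wavenumbers of modulus at most $1$. The $L^2$ bound controls $\ell$ in every $H^k$. The other part satisfies
$$4u_T=\beta_ju_{aaa}+\alpha_juu_a+\left[(\Gamma_{jj}+\alpha_j\ell)u\right]_a+e,\qquad \|e\|_{H^k}\lesssim1+\|Y\|_{H^{k-1}}\quad(k\ge1).$$
The first two terms on the right conserve
$$I_1=\int\Bigl(u_a^2-\frac{\alpha_j}{3\beta_j}u^3\Bigr),\qquad I_2=\int\Bigl(u_{aa}^2-\frac{5\alpha_j}{3\beta_j}uu_a^2+\frac{5\alpha_j^2}{36\beta_j^2}u^4\Bigr).$$
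After integration by parts, the remaining terms give $|I_1'|\lesssim1+\|u\|_{H^1}^2$. Since $I_1\ge\frac12\|u_a\|_2^2-\text{const}$, the $H^1$ norm is bounded. Then $|I_2'|\lesssim1+\|u\|_{H^2}^2$, which bounds the $H^2$ norm in the same way. Thus $Y$ exists on $[0,T_1]$.

*Step 3: decay.* Let $\mathcal H$ be the space of functions $y$ with $\|y(T)\|_{H^k}=O(T^r)$ for all $k$ and $r$. By (23), $Y\in\mathcal H$. Consider an equation
$$4y_{aT}+Ky=\partial_a^2(\Gamma_1y+By_{aa})+e_a,\tag{24}$$
where $\Gamma_1$ is diagonal and bounded with all its $a$-derivatives. We claim that, for $l\ge1$,
$$\Lambda^{l-1}y,\ \Lambda^{l-1}y_T,\ \Lambda^le\in\mathcal H\quad\Longrightarrow\quad\Lambda^ly\in\mathcal H.\tag{25}$$

Define $\psi$ by $4y_T+\psi=\partial_a(\Gamma_1y+By_{aa})+e$. Then $\Lambda^{l-1}\psi\in\mathcal H$ and $\psi_a=Ky$, so $P\psi=0$. Multiply the defining equation by $wy$, where $w=\langle a\rangle^l\langle a/R\rangle^{-l}$. The derivatives of $w$ are $O(\Lambda^{2l-2})$, uniformly in $R\ge1$. We have
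$$\int w\,y\cdot\psi=-\tfrac12\int w'\,\psi\cdot K^+\psi,\qquad \int w\,y\cdot By_{aaa}=\tfrac32\int w'y_a\cdot By_a-\tfrac12\int w'''y\cdot By.$$
Both integrals are controlled by the hypotheses. The term containing $\Gamma_1$ is $O(\int w|y|^2)$. The same calculation applies to each $\partial_a^ky$, with commutators of order at most $k$. Gronwall's inequality and the limit $R\to\infty$ prove (25).

Let $\mathcal H^\nu$ be the space of $y$ such that $\Lambda^l\partial_T^jy\in\mathcal H$ whenever $l+j\le\nu$. It is an algebra, and it is preserved by $\partial_a$ and, by (22), by multiplication by $\Gamma$. Suppose that $Y\in\mathcal H^\nu$. We show that $Y\in\mathcal H^{\nu+1}$.

First, (21) gives $Y_{aT}\in\mathcal H^\nu$. The function $y=Y_a$ solves (24) with $\Gamma_1=\Gamma+2\iota Q(Y,\cdot)$ and $e=(\Gamma_aY+E)_a$. By (22), $\Lambda^{\nu+1}e\in\mathcal H$. Hence (25) gives $\Lambda^{\nu+1}Y_a\in\mathcal H$, and so $Y_a\in\mathcal H^{\nu+1}$.

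Next, $y=\partial_T^jY$ solves (24) with the same $\Gamma_1$ (without the factor $2$ if $j=0$) and
$$e=\partial_T^jE+\partial_a\sum_{i=1}^j\binom ji\partial_T^i\Gamma\,\partial_T^{j-i}Y+\iota\,\partial_a\sum_{i=1}^{j-1}\binom jiQ(\partial_T^iY,\partial_T^{j-i}Y).$$
For $l=\nu+1-j$ we have $\Lambda^le\in\mathcal H$. In the first sum, when $\partial_a$ falls on $Y$ we use $Y_a\in\mathcal H^{\nu+1}$. When it falls on $\Gamma$, (22) gains a factor $\Lambda^{-1}$. The second sum needs only $Y\in\mathcal H^\nu$.

For $j=\nu+1$, the unweighted energy estimate, applied to backward difference quotients of $\partial_T^\nu Y$, gives $y\in\mathcal H$. Now apply (25) for $j=\nu,\nu-1,\dots,0$ in turn. This proves $Y\in\mathcal H^{\nu+1}$.

By induction $Y$ is flat, which gives the bounds on (20). Finally, two solutions with the stated properties differ by a Schwartz function with zero initial value. They coincide by the $L^2$ estimate. ∎

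### 4.3. Stability

Write $\mathcal R(U)=\mathcal LU-\epsilon\,\partial_x^2Q(U,U)$. The next lemma is an energy estimate of the kind used in [4]. It is uniform in the speeds.

**Lemma 3.** *Let $U^*\in C^2([0,T_0/\epsilon];H^3)$ satisfy (3), with $\|U^*\|_{W^{3,\infty}}+\|U_t^*\|_\infty\lesssim1$. Suppose that $\mathcal R(U^*)=\rho_x$, and put $\rho_*=\int_0^{T_0/\epsilon}\|\rho\|_{H^2}\,dt$. If $\epsilon$ and $\rho_*$ are sufficiently small, then $U$ exists on this interval and $\|U-U^*\|_{H^2}\lesssim\rho_*$.*

*Proof.* Put $U=U^*+z_x$, where $z$ has zero data and
$$\mathcal Lz=2\epsilon Q(U,z_{xx})+2\epsilon Q(U_x^*,z_x)-\rho.$$
After inversion of $I-\epsilon B\partial_x^2$, this is an ordinary differential equation in $H^3$. Likewise (2) is one in $H^2$, which gives uniqueness. With $z^i=\partial_x^iz$, define
$$\mathcal E=\sum_{i\le2}\int\left[|z^i_t|^2+\epsilon z^i_{tx}\cdot Bz^i_{tx}+z^i_x\cdot\bigl(C^2z_x^i+2\epsilon Q(U,z_x^i)\bigr)+\epsilon z^i\cdot Kz^i\right]dx.$$
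As long as $\|z_t\|_{H^2}+\|z_x\|_{H^2}\le1$, the quantity $\mathcal E^{1/2}$ controls these norms, and $U_t$ is bounded. Integration by parts gives
$$\mathcal E'\lesssim\epsilon\mathcal E+\|\rho\|_{H^2}\mathcal E^{1/2}.$$
Thus $\mathcal E^{1/2}\lesssim\rho_*$, and the solution continues to $t=T_0/\epsilon$. ∎

### 4.4. Case I

*Proof of Theorem 1.* Choose $\kappa$ large in terms of $n$, and then $M$ large. Put $W=\sum_{p+q\le M}W_{pq}$ and $Z=\sum_{q<n}\epsilon^qZ_q$. On the region $0\le\epsilon t\le T_0$, $\epsilon|x|\le T_0+2$, where $S$ and $T$ are bounded, define
$$U^\epsilon=H(a)H(b)W+H(b)Z(a,T)+H(a)\tilde Z(b,S)+\sum_{l<n}\epsilon^lU_l^\circ.\tag{26}$$
This differs from the approximation in (11) by terms with $p,q\ge n$ and $p+q>4n$. They have weight greater than $n$, so they are $O(\epsilon^n)$ by (17).

The Taylor coefficients of $W_{pq}$ and $A_q$ were taken from (5). Therefore, at fixed $(a,b)$,
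$$U^\epsilon=\sum_{l<n}\epsilon^lU_l+O(\epsilon^n),\qquad\mathcal R(U^\epsilon)=O(\epsilon^n).\tag{27}$$

*The residual.* By symmetry we may take $x\ge0$, so that $|a|\le b$. Call a term *remote* if all its derivatives of order at most $n$ in $\epsilon$, at fixed $(a,b)$, and at most $8$ in $(a,b)$ are $O(\langle b\rangle^{-3})$. For a wake term $w$ of weight $\sigma$, the mirror image of (17) and the bound $\epsilon\langle b\rangle\lesssim1$ give
$$|\partial_\epsilon^lw|\lesssim\langle b\rangle^{2l-\min(\sigma,q)},\tag{28}$$
and the same holds for its derivatives in $(a,b)$. Hence every term of the residual that contains $\tilde Z$ or $U_l^\circ$ is remote. So is every term supported in $b\le1$.

The rest of the residual is
$$H(b)\,\mathcal R\bigl(H(a)W+Z\bigr)=H(b)\sum_q\epsilon^{q+1}\rho_q(a,T),$$
where the sum is finite. By (6), $\rho_q=0$ for $q<n$. For $q\ge n$, the terms of $\epsilon^q\rho_q$ are of three kinds.

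- Terms that contain $Z$, or are supported in $0\le a\le1$. By (17) they are $O(\epsilon^q\langle a\rangle^{q-\kappa})$, and hence $O(\epsilon^n\langle a\rangle^{n-\kappa})$.
- Wake terms with $p\ge q$. By (9) they have $p+q>M$, so (17) bounds them by $\epsilon^n\langle a\rangle^{n-\theta M}$.
- Wake terms with $p<q$. They also have $p+q>M$, and are remote by (28).

Thus $\mathcal R(U^\epsilon)=R'+R''$, where $R'$ is remote and $R''=O(\epsilon^{n+1}\langle a\rangle^{-2})$ with eight derivatives. By (27), the Taylor coefficients of $R'$ in $\epsilon$ vanish below order $n$. Taylor's formula now gives $R'=O(\epsilon^n\langle b\rangle^{-3})$ with eight derivatives.

Multiply $U^\epsilon$ by a smooth function of $\epsilon x$ that equals $1$ for $\epsilon|x|\le T_0+1$ and vanishes for $\epsilon|x|\ge T_0+2$. In the transition region $\min(a,b)\le-1/\epsilon$, so the change is $O(\epsilon^\kappa)$. Keeping the notation $U^\epsilon$ and integrating, we obtain
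$$\int_0^{T_0/\epsilon}\|\mathcal R(U^\epsilon)\|_{W^{8,1}}\,dt+\|U^\epsilon(0)-F\|_{W^{8,1}}+\|U_t^\epsilon(0)-V\|_{W^{8,1}}\lesssim\epsilon^n.\tag{29}$$
The bounds for the data follow from (27) and Taylor's formula, because at $t=0$ only the decaying terms of (26) are present.

We also have
$$\|U^\epsilon\|_{W^{3,\infty}}+\|U^\epsilon_t\|_\infty+\|U_x^\epsilon\|_{H^2}\lesssim1.\tag{30}$$
Indeed, by Lemma 1 every derivative of a wake term has weight at least $1/2+\theta$. By (17) it is $O(\langle a\rangle^{-1/2-\theta})$ if it includes $\partial_a$, and $O(\langle b\rangle^{-1/2-\theta})$ if it includes $\partial_b$.

*The mass of the residual.* Lemma 3 does not yet apply, because $\mathcal R(U^\epsilon)$ need not be the derivative of an $L^2$ function. Let $r$ solve
$$r_{tt}-r_{xx}+\epsilon Kr=-\mathcal R(U^\epsilon),$$
with data chosen so that $U^*=U^\epsilon+r$ satisfies (3). The fundamental solution is
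$$\tfrac12J_0\bigl(\sqrt{\epsilon K(t^2-x^2)}\bigr)\mathbf 1_{|x|<t},$$
which has norm at most $1/2$. With (29), this bounds the contributions of the forcing and of the initial velocity in $L^\infty$. The contribution of $r(0)$ is bounded by $\|\hat r(0)\|_{L^1}$. Since $(k^2+\epsilon K)^{1/2}\ge|k|$, the Fourier representation also gives $|\hat r_t|+|k\hat r|\lesssim\epsilon^n\langle k\rangle^{-7}$. Hence
$$\|r\|_\infty+\|r_x\|_{H^6}+\|r_t\|_{H^6}\lesssim\epsilon^n.$$
Now $\mathcal R(U^*)=\rho_x$ with
$$\rho=-\epsilon\,\partial_x\left[Q(2U^\epsilon+r,r)+Dr+Br_{tt}\right].$$
Using (29), (30) and the equation for $r_{tt}$, we find $\int\|\rho\|_{H^2}\,dt\lesssim\epsilon^n$. Lemma 3 gives $\|U-U^\epsilon\|_\infty\lesssim\epsilon^n$. ∎

*Proof of Corollary 1.* Let $m=0$. By Lemma 1 and (17), all $W_{pq}$ with $p,q\ge1$ are $O(\epsilon)$, and $\partial_TA_0$ is bounded. So (26) gives
$$U=H(b)A_0(a,T)+H(a)\tilde A_0(b,S)+U_0^\circ+O(\epsilon).$$
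Here $U_0^\circ=(1-H(b))\varphi(a)+(1-H(a))\tilde\varphi(b)$. For $b\le1$ we have $\varphi(a)=A_0(a,\epsilon b_+)+O(\epsilon)$, and similarly for $\tilde\varphi$. This proves (12).

Integrating (7) at $T=0$ gives $h_{10}(0)=-\frac14K\int\varphi$, so
$$W_{10}=-\tfrac12\sqrt{KT/a}\;J_1\bigl(\sqrt{KaT}\bigr)\int\varphi.$$
Take $x=0$ and $t=\tau\epsilon^{-1/2}$ with $\tau>0$ fixed. When $T=O(\epsilon^{1/2})$, the other terms of $A_0$ in (20) are $O(\epsilon)$. Since $\int\varphi+\int\tilde\varphi=\int F$,
$$A_0(t,\lambda\epsilon t)+\tilde A_0(t,\lambda\epsilon t)=-\tfrac12\sqrt{\lambda\epsilon K}\,J_1\bigl(\tau\sqrt{\lambda K}\bigr)\int F+O(\epsilon).$$
By (12), the true solution corresponds to $\lambda=1$. The conventional approximation corresponds to $\lambda=2$. The coefficient of $\epsilon^{1/2}$ is $-\frac14\lambda\tau K\int F+O(\tau^3)$, and a small fixed $\tau$ gives (13). ∎

### 4.5. Case II

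Put $\eta=\epsilon^{1/6}$ and $\tau=\epsilon t$. We write $O_2(\cdot)$ and $O_\infty(\cdot)$ for bounds in $L^2_\tau H^k$ and $L^\infty_\tau H^k$ on $[0,T_0]$ that hold for every $k$.

The free flow of (14) is unitary for the norm $\sum|v_\nu|\,\|u_\nu\|_2^2$. Transport does not affect this norm or the integrals $I_1,I_2$. Step 2 of Lemma 2 therefore gives $A_\mu=O_\infty(1)$, uniformly in the speeds. The linear energy estimate likewise shows that $d^{(n)}=O_2(\lambda)$ implies $Y_\mu^{(n)}=O_\infty(\lambda)$.

The next lemma combines a low-frequency cut-off, as in [12], with the transversality of different characteristics, as in [18].

**Lemma 4.**

1. *If $G=O_2(1)$, then $\mathcal GG-\sum_\mu\mathcal G_\mu G=O_\infty(\eta)$. Also, $U_{\rm lin}$ differs by $O_\infty(\eta)$ from the sum of the free solutions of (14), (15).*
2. *Let $u,u'$ solve (14) for different groups, with data bounded in every $H^k$ and forcings $O_2(1)$. Then all products of their components are $O_2(\eta)$.*
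3. *If $u$ is such a solution for a group other than $\mu$, and $h=O_2(1)$, then $\mathcal G_\mu Q(u,h)=O_\infty(\eta)$.*

*Proof.* (1) In the variables $u_\nu=\frac12(U_j-v_\nu^{-1}\partial_x^{-1}\partial_tU_j)$, the equation $\mathcal LU=0$ becomes
$$\hat u_t=(-ik\mathbf v+\epsilon M_\epsilon)\hat u,\qquad|M_\epsilon|\lesssim\frac{\langle k\rangle^4}{|k|},\qquad|M_\epsilon-M_0|\lesssim\frac{\epsilon\langle k\rangle^6}{|k|},$$
where $\mathbf v=\operatorname{diag}(v_\nu)$. The free systems (14) replace $M_\epsilon$ by the block-diagonal part of $M_0$. For $\nu,\nu'$ in different groups set
$$X_{\nu\nu'}=\frac{(M_0)_{\nu\nu'}}{ik(v_\nu-v_{\nu'})},$$
and set $X_{\nu\nu'}=0$ otherwise. Then $I+\epsilon X$ maps a solution $y$ of the block system to a solution of the exact system with residual $O(\epsilon^2\langle k\rangle^8|k|^{-3}|y|)$.

For $|k|\ge\epsilon^{1/3}$, conservation of the linear energy bounds the exact propagator by a multiple of $\langle k\rangle$. For $|k|\le\epsilon^{1/3}$, all frequencies of $\mathcal L$ are $\gtrsim|k|$, so the cosine and sine formula gives $|\hat U(t)|\lesssim|\hat u(0)|$. The exact and approximate values of $\hat U$ therefore differ by at most a multiple of
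$$\langle k\rangle^9\min(1,\epsilon|k|^{-3})\,|\hat u(0)|.$$
For Schwartz data this is $O(\eta)$ in every Sobolev norm. A forcing enters Duhamel's formula with an extra factor $k$, and $|k|\min(1,\epsilon|k|^{-3})\le\epsilon^{1/3}$. The factor $(I+\epsilon Bk^2)^{-1}$ in the exact forcing contributes only $O_\infty(\epsilon)$.

(2) Split both waves at $|k|=k_0=\epsilon^{1/3}$. The low-frequency parts are $O(k_0^{1/2})=O(\eta)$ in $L^\infty$. Write a high-frequency component as $y(x-v_\nu t,\tau)$. By (14), $\|y_\tau\|_{L^2L^2}\lesssim k_0^{-1}$, so
$$\int\sup_\tau|y(\xi,\tau)|^2\,d\xi\lesssim k_0^{-1}.$$
Use the two characteristic variables as variables of integration. The squared $L^2_\tau L^2_x$ norm of the product of the high-frequency parts is then $\lesssim\epsilon\Delta^{-1}k_0^{-2}\lesssim\eta^2$. Derivatives are treated in the same way.

(3) Pair Duhamel's formula with a test function $\psi$. By unitarity, the result is an integral in $(x,\tau)$ of $Q(u,h)$ against the $x$-derivative of a free solution of the group $\mu$. By part (2) it is $\lesssim\eta\|\psi\|_{H^{k}}$ for a fixed $k$. This is the required bound in $H^{-k}$. Applying it to the $x$-derivatives gives all higher norms. ∎

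*Proof of Theorem 2.* Parts (1) and (3) of Lemma 4, followed by part (2), give the case $n=0$ of
$$U^{(n)}=\sum_\mu A_\mu+O_\infty(\eta),\qquad d^{(n)}=O_2(\eta^{n+1}).\tag{31}$$
Assume (31) for some $n$. Then $Y_\mu^{(n)}=O_\infty(\eta^{n+1})$, and parts (1) and (3) give
$$y:=U^{(n+1)}-U^{(n)}=\sum_\mu Y_\mu^{(n)}+O_\infty(\eta^{n+2}).$$
By (16),
$$d^{(n+1)}=2Q(U^{(n)},y)+Q(y,y)-2\sum_\mu Q(A_\mu,Y_\mu^{(n)})=2\sum_{\mu\ne\mu'}Q(A_\mu,Y_{\mu'}^{(n)})+O_2(\eta^{n+2}).$$
The last sum is $O_2(\eta^{n+2})$ by part (2). This proves (31) for all $n$.

The function $U^{(n)}$ satisfies (3), and $U^{(n)}_t=O_\infty(1)$ by the linear energy estimate. Its residual is $-\epsilon\,\partial_x^2d^{(n)}$. Lemma 3 applies with $\rho_*\lesssim\eta^{n+1}$. ∎

## 5. Conclusions

For close speeds, the zero-mass difficulty on the line can be removed without changing the Ostrovsky equations or their leading-order data. It suffices to evaluate each wave at a slow variable proportional to the opposite characteristic coordinate. For data of general mass with $\int V=0$, this reduces the error from at least order $\epsilon^{1/2}$ to $O(\epsilon)$.

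Formula (11) proves the $O(\epsilon^2)$ accuracy sought in [3], and it includes the step-like waves excluded there. When $K$ is invertible, it is a complete asymptotic expansion. For singular $K$ we have proved it only to second order, because the integrated identity (19) is restricted to $q\le1$.

Theorem 2 reaches every order for all $K$ and all speeds, including the range $\epsilon\ll|c-1|\ll1$ between the two regimes of [3]. It requires $\int V=0$, its corrections depend on $\epsilon$, and we do not claim that the gain $\epsilon^{1/6}$ per step is optimal. Neither theorem addresses times much longer than $\epsilon^{-1}$.
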